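\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bW}{\boldsymbol W}
\newcommand{\bM}{\boldsymbol{\mathcal W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Soliton resolution for the damped wave equation]{A short proof of soliton resolution for the radial energy critical damped wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

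\begin{document}

\begin{abstract}
Gu and Zhao showed that bounded radial solutions of the focusing energy-critical damped wave equation in dimensions $D\ge6$ decouple, continuously in time, into rescaled ground states and, at a finite blow-up time, a fixed remainder. We give a short, self-contained proof, which also covers $D=5$. An elementary identity shows that the solution is a Palais--Smale sequence at most times, so that no dispersive profile decomposition is needed. The remaining times are handled by induction on the number of bubbles, a covering argument, and a virial identity with a fixed cut-off.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Let $D\ge5$ and $\alpha>0$. We are concerned with real radial solutions $u=u(t,r)$ of
\begin{equation}\label{DNLW}
u_{tt}-\Delta u+\alpha u_t=f(u),\qquad \bu(0)\in H^1(\R^D)\times L^2(\R^D),
\end{equation}
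where $\bu=(u,u_t)$ and
\[
k=\frac{D-2}2>1,\qquad p=1+\frac2k,\qquad f(u)=|u|^{p-1}u,\qquad F(u)=\frac{|u|^{p+1}}{p+1}.
\]
Norms on $\R^D$ are computed with the measure $r^{D-1}dr$. The energy
\[
E(\bu)=\int_0^\infty\Big(\frac12u_t^2+\frac12u_r^2-F(u)\Big)r^{D-1}dr
\]
is dissipated according to
\begin{equation}\label{diss}
\frac d{dt}E(\bu(t))=-\alpha\|u_t(t)\|_{L^2}^2 .
\end{equation}
For $0\le R<R'\le\infty$ put
\[
\|\bu\|_{\E(R,R')}^2=\int_R^{R'}\Big(u_t^2+u_r^2+\frac{u^2}{r^2}\Big)r^{D-1}dr .
\]
We abbreviate $\E(R)=\E(R,\infty)$. The energy space is $\E=\E(0)$.

\subsection{Statement of the main result}
The ground state $W(r)=(1+r^2/(D(D-2)))^{-k}$ solves $-\Delta W=f(W)$, and so does $W_\lambda(r)=\lambda^{-k}W(r/\lambda)$. We write $\bW_\lambda=(W_\lambda,0)$ and $\bW=\bW_1$.

\begin{Def}[Multi-bubbles]
For $N\ge0$, $\vec\iota\in\{-1,1\}^N$ and $\vec\lambda\in(0,\infty)^N$, let $\bM(\vec\iota,\vec\lambda)=\sum_{j=1}^N\iota_j\bW_{\lambda_j}$. The distance from $\bu\in\E$ to the separated $N$-bubbles is
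\begin{equation}\label{dN}
d_N(\bu)=\inf_{\vec\iota,\vec\lambda}\Big(\|\bu-\bM(\vec\iota,\vec\lambda)\|_\E^2+\sum_{j=1}^{N-1}\Big(\frac{\lambda_j}{\lambda_{j+1}}\Big)^k\Big)^{1/2}.
\end{equation}
This is a $1$-Lipschitz function on $\E$, and $d_0(\bu)=\|\bu\|_\E$.
\end{Def}

\begin{thm}[Soliton resolution]\label{main}
Let $D\ge5$, and let $\bu$ be a radial solution of \eqref{DNLW} with maximal forward interval $[0,T_+)$ such that
\[
\limsup_{t\to T_+}\|\bu(t)\|_{H^1\times L^2}<\infty .
\]
There are $T_0<T_+$, an integer $N\ge0$, signs $\vec\iota$, continuous scales $\vec\lambda:[T_0,T_+)\to(0,\infty)^N$ and $\bu_0^*\in\E$ for which
\[
\big\|\bu(t)-\bu_0^*-\bM(\vec\iota,\vec\lambda(t))\big\|_\E+\sum_{j=1}^N\frac{\lambda_j(t)}{\lambda_{j+1}(t)}\to0\qquad\text{as }t\to T_+ .
\]

(Global solution) If $T_+=\infty$, then $\bu_0^*=0$, and $\lambda_{N+1}(t)$ stands for $t$.

(Blow-up solution) If $T_+<\infty$, then $N\ge1$, and $\lambda_{N+1}(t)$ stands for $T_+-t$.
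\end{thm}

\begin{Rmk}
For $D\ge6$ this is the main theorem of Gu and Zhao \cite{GZ}, who left $D=5$ aside. We quote two results without proof: the local Cauchy theory (Proposition~\ref{lwp}) and the spectrum of the linearization at one ground state (Section~\ref{multi}).
\end{Rmk}

Without damping, the radial resolution was obtained with channels of energy by Duyckaerts, Kenig and Merle in odd dimensions \cite{DKM13,DKM23}, and by the same authors with Martel for $D=4$ \cite{DKMM} and with Collot for $D=6$ \cite{CDKM}. Jendrej and Lawrie \cite{JL} treated all $D\ge4$ by the collision-interval method, which they had introduced for wave maps \cite{JLwm}. It combines the sequential analysis of Jia and Kenig \cite{JK} with a no-return argument, in which the virial functional plays the part it has near one soliton in \cite{DM,KNS}. The method has also been applied to the Ginzburg--Landau equation \cite{Yin}.

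The only proof of Theorem~\ref{main} known to us is the one in \cite{GZ}, which adapts \cite{JL}. It builds linear and nonlinear profile decompositions for the damped flow and deduces the resolution along a sequence of times. It then selects a minimal family of collision intervals, separates interior from exterior bubbles along a moving curve, partitions the intervals into three kinds of pieces, and integrates a virial identity with a moving cut-off over the partition. We keep the overall plan of \cite{JL,GZ}, that is, sequential resolution followed by a virial no-return argument, but we need none of these constructions.

\subsection{The outline of the proof}
The damping and all truncation errors are regarded as a forcing term.

\begin{Def}
An \emph{approximate solution} on an interval $I$ is a radial $\bu=(u,u_t)\in C(I;H^1\times L^2)$ whose \emph{forcing} $h=u_{tt}-\Delta u-f(u)$ lies in $C(I;L^2)$. A sequence of approximate solutions $\bu_n$ on intervals $I_n=[a_n,b_n]$ is \emph{$N$-admissible} if $\sup_n\sup_{I_n}\|\bu_n\|_\E<\infty$ and
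\begin{gather*}
\zeta_n:=\sup_{t\in I_n}\Big(|E(\bu_n(t))-NE(\bW)|+|I_n|\,\|h_n(t)\|_{L^2}\Big)\to0,\\
d_N(\bu_n(a_n))+d_N(\bu_n(b_n))\to0 .
\end{gather*}
\end{Def}

\noindent\textbf{Step 1: Palais--Smale decomposition.}
Differentiating the $H^{-1}$ inner product of $u_t$ and $\Delta u+f(u)$ shows that the time integral of the kinetic energy controls that of $\|\Delta u+f(u)\|_{H^{-1}}^2$. Haraux and Jendoubi \cite{HJ} used this inner product to prove convergence to equilibrium for damped waves. Here it reduces the sequential resolution to Struwe's elliptic compactness theorem \cite{Struwe}, whose radial case has a short proof.

\medskip\noindent\textbf{Step 2: radiation and sequential resolution.}
At a finite blow-up time we identify $\bu_0^*$ and show that no energy stays at the self-similar scale. As in \cite{CT,ST,CKLS,JK}, we integrate along characteristics; our version uses only the radial bound $|u|^{p-1}\lesssim r^{-2}$ and Gronwall's lemma. Together with Step~1 this gives good times on both sides of any prescribed time.

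\begin{thm}[Sequential soliton resolution]\label{seq}
Let $\bu$ be as in Theorem~\ref{main}. There are $N\ge0$ and $\bu_0^*\in\E$, with $\bu_0^*=0$ if $T_+=\infty$, such that for every sequence $t_n\to T_+$ one can find an $N$-admissible sequence $\bu_n$ on intervals $I_n\ni t_n$ (for large $n$) satisfying
\[
\|\bu(t_n)-\bu_0^*-\bu_n(t_n)\|_\E\to0 .
\]
\end{thm}

\noindent\textbf{Step 3: no return.}
From this point on, the global and blow-up cases need not be distinguished.

\begin{thm}[No return]\label{noreturn}
Every $N$-admissible sequence satisfies $\sup_{t\in I_n}d_N(\bu_n(t))\to0$.
\end{thm}

We argue by induction on $N$. Consider an interval $I$ with $d_N=\theta\ll1$ at the endpoints, $d_N>\theta$ inside, and $d_N$ of order one somewhere. Let $X$ be the total time in $I$ during which $d_N$ is of order one. The induction hypothesis and an ejection lemma show that every point of $I$ lies in an interval in which such times have density $\gtrsim\theta$. Hence $|I|\lesssim X/\theta$ by the maximal inequality. On the other hand, the virial identity cut off at the fixed radius $\rho\simeq X/\theta$, together with Step~1, gives $X\lesssim\theta^2\rho\simeq\theta X$. This is impossible for small $\theta$.

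\begin{Rmk}
Two ideas in this step come from \cite{JL}. The first is that an excursion lasts for a time comparable to the largest scale involved; there it follows from a minimality property, which our induction replaces. The second is the ejection lemma, proved by means of a monotone functional of the modulation parameters. That functional relies on virial corrections \cite{RS,JL18} and on a weighted sum from \cite{DKM23}. Ours is a variant of it, written in the Emden--Fowler variable $\log r$. In this variable an ordinary cut-off suffices, and no corrected scale parameters are needed.
\end{Rmk}

Section~2 collects the local identities and the static estimates. Sections~3, 4 and 5 carry out Steps~1, 2 and 3.

\section{Preliminaries}
Implicit constants may depend on $D$, $\alpha$, $N$ and a bound $M$ for the $\E$-norms of the functions involved. We fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and set $\chi_\mu(r)=\chi(r/\mu)$.

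\subsection{Local theory and finite speed of propagation}

\begin{prop}[\cite{Inui} for $D=5$, \cite{IW} for $D\ge6$]\label{lwp}
For data in $H^1\times L^2$, equation \eqref{DNLW} has a unique maximal solution $\bu\in C([0,T_+);H^1\times L^2)$, and \eqref{diss} holds. The lifespan $T_+$ is bounded below on compact sets of data.
\end{prop}

These papers normalize $\alpha=1$ by scaling. They construct the solution on any interval where the linear evolution is small in $L^{2(D+1)/(D-2)}_{t,x}$, which gives the last assertion by the Strichartz estimate.

We use the variables
\[
x=\log r,\qquad v=r^ku,\qquad w=r^{k+1}u_t,\qquad q=r^{k+1}h .
\]
The symbols $\|\cdot\|$ and $\ip\cdot\cdot$ refer to $L^2(\R,dx)$, and $H=H^1(\R)$ has the norm $\|v\|_H^2=\|v_x\|^2+k^2\|v\|^2$. Then
\[
\|\nabla u\|_{L^2}=\|v\|_H,\quad \|u\|_{L^2}=\|e^xv\|,\quad \|u_t\|_{L^2}=\|w\|,\quad \|h\|_{L^2}=\|q\|,
\]
and $E(\bu)=\frac12\|w\|^2+U(v)$, where $U(v)=\frac12\|v\|_H^2-\int F(v)\,dx$. An approximate solution satisfies
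\begin{equation}\label{logeq}
v_t=e^{-x}w,\qquad e^xw_t=-U'(v)+e^xq,\qquad U'(v)=-v_{xx}+k^2v-f(v).
\end{equation}
The one-dimensional Sobolev inequality gives
\begin{equation}\label{radial}
|v(\log r)|\lesssim\|\bu\|_{\E(r,2r)},\qquad\text{hence}\qquad |u(r)|^{p-1}\lesssim r^{-2}.
\end{equation}
Away from $r=0$ we are therefore dealing with a one-dimensional wave equation with locally $L^2$ right-hand side. Mollification in $t$ justifies the local conservation laws used below.

\begin{lemma}[Finite speed of propagation]\label{speed}
Let $\bu,\tilde\bu$ be approximate solutions bounded by $M$, and let $z=u-\tilde u$, $s=|t-t_0|$ and $0<R<R'\le\infty$. Then
\[
\|\boldsymbol z(t)\|_{\E(R+s,R'-s)}\le e^{Cs/R}\Big(\|\boldsymbol z(t_0)\|_{\E(R,R')}+s\sup\|h-\tilde h\|_{L^2}\Big).
\]
\end{lemma}
\begin{proof}
The density $\mathsf e=z_t^2+z_r^2+z^2/r^2$ satisfies
\[
\partial_t\mathsf e=2r^{1-D}\partial_r(r^{D-1}z_rz_t)+2z_t\big(f(u)-f(\tilde u)+z/r^2\big)+2z_t(h-\tilde h).
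\]
By \eqref{radial} the middle term is $O(\mathsf e/r)$. Integrate over the trapezoid, discard the lateral boundary terms, which have the good sign, and apply Gronwall's lemma.
\end{proof}

\begin{lemma}[Truncation]\label{trunc}
If $\bu$ is an approximate solution, so is $\chi_\mu\bu$, and its forcing has $L^2$ norm at most $\|h\|_{L^2}+C\mu^{-1}\|\bu\|_{\E(\mu,2\mu)}$. Moreover, for $\bu,\boldsymbol b\in\E$ bounded by $M$,
\[
\|\bu-\chi_\mu\bu-\boldsymbol b\|_\E+|E(\bu)-E(\chi_\mu\bu)-E(\boldsymbol b)|\lesssim\|\bu-\boldsymbol b\|_{\E(\mu)}+\|\boldsymbol b\|_{\E(0,4\mu)}.
\]
\end{lemma}
\begin{proof}
The new forcing is $\chi_\mu h-2\chi_\mu'u_r-(\Delta\chi_\mu)u+\chi_\mu f(u)-f(\chi_\mu u)$, which we bound using \eqref{radial}. Next, $\bu-\chi_\mu\bu-\boldsymbol b=(1-\chi_\mu)(\bu-\boldsymbol b)-\chi_\mu\boldsymbol b$. Finally, $E$ is Lipschitz on bounded sets, and it is additive on $\chi_\mu\bu$ and $(1-\chi_{2\mu})\boldsymbol b$, whose supports do not overlap.
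\end{proof}

\subsection{Virial identities}
Put $P(v)=\frac12v_x^2-\frac12k^2v^2+F(v)$, so that $\partial_xP(v)=-U'(v)v_x$ for smooth $v$.

\begin{lemma}[Virial identity]\label{virial}
Let $\bu$ be an approximate solution on a compact interval. Let $\phi(t,x)$ be a $C^1$ function equal to $1$ for all sufficiently negative $x$ and to $0$ for all sufficiently large $x$, uniformly in $t$. Then $V_\phi=-\ip{e^xw}{\phi v_x}$ satisfies
\[
V_\phi'=\int\phi w^2+\int\phi_x\Big(P(v)+\frac12w^2\Big)-\ip{e^xw}{\phi_tv_x}-\ip{e^xq}{\phi v_x}.
\]
\end{lemma}
\begin{proof}
By \eqref{logeq}, $\partial_t(e^xwv_x)=\partial_x(P(v)+\frac12w^2)-w^2+e^xqv_x$. Multiply by $\phi(t,x)(1-\chi(x+m))$, integrate, and let $m\to\infty$ by dominated convergence.
\end{proof}

\subsection{Multi-bubble configurations}\label{multi}
In the variable $x$ the ground state is $Q(x)=e^{kx}W(e^x)$, and $W_\lambda$ becomes $Q(x-\log\lambda)$. We have $|Q'|+|Q''|\lesssim Q\simeq e^{-k|x|}$ and
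\begin{equation}\label{tails}
Q(x)\sim e^{kx}\quad(x\to-\infty),\qquad Q(x)\sim(D(D-2))^ke^{-kx}\quad(x\to+\infty),
\end{equation}
with the corresponding asymptotics for $Q'$. Note that $e^xQ\in L^2$ because $k>1$, and that $E(\bW)=U(Q)=\|Q\|_H^2/D>0$. A solution $v\in H$ of $U'(v)=0$ has $P(v)\equiv0$. Hence it is $0$ or a translate of $\pm Q$.

For a configuration $(\vec\iota,\vec\lambda)$ with increasing scales we write
\begin{gather*}
x_j=\log\lambda_j,\qquad Q_j=\iota_jQ(\cdot-x_j),\qquad \cQ_{\le j}=\sum_{i\le j}Q_i,\qquad\cQ=\cQ_{\le N},\\
\eps_j=(\lambda_j/\lambda_{j+1})^k,\qquad\eps=\sum_{j<N}\eps_j,\qquad\cL_\cQ=-\partial_x^2+k^2-f'(\cQ).
\end{gather*}

We recall the spectral facts; see \cite{DM} and \cite[Section 2]{JL}. On radial functions, $-\Delta-f'(W)$ has one simple negative eigenvalue $-\kappa^2$, and the rest of its spectrum lies in $[0,\infty)$. The eigenfunction $\mathcal Y$ is smooth and decays exponentially, as do its derivatives. The radial kernel in $\dot H^1$ is spanned by $rW'+kW$. Thus $Y(x)=e^{kx}\mathcal Y(e^x)$ satisfies $|Y|+|Y'|\lesssim Q$, $e^{2x}Y\in H$, and
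\[
\cL_QY=-\kappa^2e^{2x}Y,\qquad\cL_QQ'=0,\qquad\ip{e^{2x}Y}{Q'}=0.
\]
Furthermore, for $g\in H$,
\begin{equation}\label{spec}
\ip{e^{2x}Y}g=0\ \Longrightarrow\ \ip{\cL_Qg}g\ge0,\quad\text{with equality only if }g\in\R Q'.
\end{equation}
Indeed, in the case of equality $\cL_Qg$ is a multiple of $e^{2x}Y$, and pairing with $Y$ shows that it vanishes. We set $Y_j=Y(\cdot-x_j)$.

\subsection{Static multi-bubble estimates}
Let $y_j=(x_j+x_{j+1})/2$ for $1\le j<N$, and let $y_0=-\infty$, $y_N=\infty$. Define functions $A$ and $B$ on $\R$ by
\[
A=|Q_j|,\qquad B=\sum_{i\ne j}|Q_i|\qquad\text{on }(y_{j-1},y_j].
\]

\begin{lemma}[Interaction]\label{inter}
Let $\omega=2k^2(D(D-2))^k$. As $\eps\to0$, we have $\|B\|\lesssim\sqrt\eps$ and
\begin{gather}
\|U'(\cQ)\|+\sum_j\|(f'(\cQ)-f'(Q_j))Q_j\|=o(\sqrt\eps),\label{int1}\\
\ip{U'(\cQ)}{\cQ_{\le j}'}=\omega\iota_j\iota_{j+1}\eps_j+o(\eps)\qquad(1\le j<N),\label{int2}\\
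U(\cQ)=NE(\bW)-\frac\omega k\sum_{j<N}\iota_j\iota_{j+1}\eps_j+o(\eps).\label{int3}
\end{gather}
\end{lemma}
\begin{proof}
Since $Q\simeq e^{-k|x|}$ and $k(p-1)=2$,
\[
B\lesssim A,\qquad B\lesssim\sqrt\eps\sum_{1\le i<N}e^{-k|x-y_i|},\qquad A^{p-1}\lesssim\sum_je^{-2|x-x_j|}.
\]
Thus $\|B\|\lesssim\sqrt\eps$. Also $\|A^{p-1}B\|=o(\sqrt\eps)$, because $|x_j-y_i|\to\infty$. Both $U'(\cQ)=\sum f(Q_i)-f(\cQ)$ and $(f'(\cQ)-f'(Q_j))Q_j$ are pointwise $O(A^{p-1}B)$. This proves \eqref{int1}.

The function $\cQ'_{\le j}-\mathbf 1_{\{x\le y_j\}}\cQ'$ is $O(B)$, so by \eqref{int1}
\[
\ip{U'(\cQ)}{\cQ'_{\le j}}=\int_{-\infty}^{y_j}U'(\cQ)\cQ'\,dx+o(\eps)=-P(\cQ)(y_j)+o(\eps).
\]
Put $\sigma_-=\iota_j(D(D-2))^k\sqrt{\eps_j}$ and $\sigma_+=\iota_{j+1}\sqrt{\eps_j}$. By \eqref{tails}, at $y_j$ we have $\cQ=\sigma_++\sigma_-$ and $\cQ'=k(\sigma_+-\sigma_-)$, up to $o(\sqrt{\eps_j})$. Hence $P(\cQ)(y_j)=-2k^2\sigma_+\sigma_-+o(\eps_j)$, which is \eqref{int2}.

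Finally, replace each $x_i$ by $x_i-(N-i)s$, with $s\ge0$. Then $\partial_s\cQ=\sum_{j<N}\cQ'_{\le j}$, each $\eps_j$ is multiplied by $e^{-ks}$, and $U(\cQ)\to NU(Q)$ as $s\to\infty$. Integrating \eqref{int2} in $s$ gives \eqref{int3}.
\end{proof}

Fix $Z\in C_c^\infty(\R)$ with $\ip ZQ=0$ and $\ip Z{Q'}=1$, and write $Z_j=Z(\cdot-x_j)$.

\begin{lemma}[Modulation]\label{mod}
Let $N\ge1$. There is $\eta_1>0$ such that on $\{\bu\in\E:d_N(\bu)<\eta_1\}$ one can define locally constant signs $\iota_j$ and continuous scales $\lambda_j$ for which, with $g=v-\cQ$ and $d=d_N(\bu)$,
\begin{gather}
\|g\|_H+\|w\|+\sqrt\eps\simeq d,\qquad|\ip g{Z_j}|\lesssim\eps,\label{mod1}\\
\|\bu\|_{\E(\lambda_j,2\lambda_j)}\gtrsim1,\qquad\|\bu\|_{\E(R)}\lesssim d+(\lambda_N/R)^k\quad(R>0).\label{mod2}
\end{gather}
Along an approximate solution the scales are $C^1$, and $|\lambda_j'|\lesssim d$.
\end{lemma}
\begin{proof}
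Take any configuration, with signs $\iota_j$ and centers $x_j^0$, for which the expression in \eqref{dN} equals some $\delta<\eta_1$. The function $s\mapsto\ip v{Z(\cdot-s)}$ is $O(\delta)$ at $x_j^0$. Its derivative $\ip{v_x}{Z(\cdot-s)}$ is within $\frac12$ of $\iota_j$ for $|s-x_j^0|\le s_0$, if $s_0$ and then $\eta_1$ are small. Let $x_j$ be its unique zero in that range, so that $|x_j-x_j^0|\lesssim\delta$.

Two such configurations are uniformly $O(\eta_1)$-close. Comparing their $N$ peaks, we see that they have the same signs, and centers within $s_0/2$ of each other. Hence $\iota_j$ and $x_j$ depend only on $\bu$, and they do so continuously. Letting $\delta$ approach $d$ gives the first part of \eqref{mod1}. The second part follows from $\ip g{Z_j}=-\sum_{i\ne j}\ip{Q_i}{Z_j}$, and \eqref{mod2} is immediate from \eqref{mod1}.

Along an approximate solution, $|\partial_t\ip v{Z(\cdot-s)}|\lesssim e^{-s}\|w\|$. The implicit function theorem gives $|x_j'|\lesssim d/\lambda_j$.
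\end{proof}

With these parameters we define
\[
S=\{j<N:\iota_j=\iota_{j+1}\},\qquad\xi_j=\ip{e^{2(x-x_j)}Y_j}g .
\]

\begin{lemma}[Energy coercivity]\label{coer}
If $d=d_N(\bu)$ is sufficiently small, then
\[
d^2\lesssim\sum_{j\in S}\eps_j+\sum_{j=1}^N\xi_j^2+|E(\bu)-NE(\bW)|.
\]
\end{lemma}
\begin{proof}
We first claim that, for small $\eps$ and all $g\in H$,
\begin{equation}\label{quad}
\ip{\cL_\cQ g}g\ge c\|g\|_H^2-C\sum_j\big(\xi_j^2+\ip g{Z_j}^2\big).
\end{equation}
Otherwise there is a sequence with $\eps\to0$, $\|g\|_H=1$, $\xi_j\to0$, $\ip g{Z_j}\to0$ and $\limsup\ip{\cL_\cQ g}g\le0$. Along a subsequence $g(\cdot+x_j)$ converges to some $g^j$, weakly in $H$ and locally uniformly. Then $\sum\|g^j\|_H^2\le1$, $\ip{e^{2x}Y}{g^j}=\ip Z{g^j}=0$, and
\[
0\ge1-\sum_j\int f'(Q)(g^j)^2=\Big(1-\sum_j\|g^j\|_H^2\Big)+\sum_j\ip{\cL_Qg^j}{g^j}.
\]
By \eqref{spec} all terms on the right are nonnegative, so all vanish. Then $g^j\in\R Q'$, hence $g^j=0$, and the first term equals $1$. This contradiction proves \eqref{quad}.

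Taylor's formula, \eqref{int1} and \eqref{int3} give
\[
E(\bu)-NE(\bW)=\frac12\|w\|^2+\frac12\ip{\cL_\cQ g}g+\frac\omega k\Big(\eps-2\sum_{j\in S}\eps_j\Big)+o(d^2).
\]
The lemma follows from \eqref{quad} and \eqref{mod1}.
\end{proof}

\section{Palais--Smale decomposition}
Let $(\cdot\mid\cdot)$ be the pairing on $\R^D$. For $\rho>0$ put
\[
\cD(u)=-\Delta u-f(u),\qquad K_\rho=(\rho^{-2}-\Delta)^{-1},\qquad\|z\|_\rho^2=(z\mid K_\rho z).
\]
Thus $\|\cdot\|_\rho$ is the $H^{-1}$ norm at scale $\rho$. We have $\|z\|_\rho\le\rho\|z\|_{L^2}$ and $\|\cD(u)\|_\rho\le\|U'(v)\|_{H^*}$. The map $U':H\to H^*$ is Lipschitz on bounded sets.

\subsection{Control of the stationary equation}

\begin{lemma}\label{defect}
An approximate solution on $[a,b]$ bounded by $M$ satisfies, for every $\rho>0$,
\[
\int_a^b\|\cD(u)\|_\rho^2\,dt\lesssim\int_a^b\big(\|u_t\|_{L^2}^2+\rho^2\|h\|_{L^2}^2\big)dt+\rho\sum_{t\in\{a,b\}}\|\cD(u(t))\|_\rho\|u_t(t)\|_{L^2}.
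\]
\end{lemma}
\begin{proof}
Since $u_{tt}=-\cD(u)+h$,
\[
\frac d{dt}(\cD(u)\mid K_\rho u_t)=-\|\cD(u)\|_\rho^2+(\cD(u)\mid K_\rho h)+\big(-\Delta u_t-f'(u)u_t\mid K_\rho u_t\big).
\]
The product rule applies because $K_\rho u_t\in C(H^2)\cap C^1(H^1)$ and $\cD(u)\in C(H^{-1})\cap C^1(H^{-2})$. Here we use $f'(u)u_t\in C(L^{2D/(D+4)})\subset C(H^{-2})$, which holds for $D\ge5$.

We have $\|\Delta K_\rho u_t\|_{L^2}\le\|u_t\|_{L^2}$. By the H\"older and Sobolev inequalities,
\[
|(f'(u)u_t\mid K_\rho u_t)|\le\|f'(u)\|_{L^{D/2}}\|u_t\|_{L^2}\|K_\rho u_t\|_{L^{2D/(D-4)}}\lesssim\|u_t\|_{L^2}^2 .
\]
Also $|(\cD(u)\mid K_\rho h)|\le\frac12\|\cD(u)\|_\rho^2+\frac12\rho^2\|h\|_{L^2}^2$. Now integrate in time.
\end{proof}

\subsection{Elliptic compactness}
The following is the radial case of Struwe's theorem \cite{Struwe}, in the form we need.

\begin{prop}\label{PS}
Let $\bu_n=(u_n,\dot u_n)$ be bounded in $\E$, and let $\rho_n>0$ satisfy $\|\dot u_n\|_{L^2}+\|\cD(u_n)\|_{\rho_n}\to0$. Assume either $\|u_n\|_{L^2}\lesssim\rho_n$ or $\|\bu_n\|_{\E(\rho_n)}\to0$. Then there is $m\ge0$ such that, along a subsequence, $d_m(\bu_n)\to0$ and $E(\bu_n)\to mE(\bW)$.
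\end{prop}
\begin{proof}
Rescale so that $\rho_n=1$. Replacing $\bu_n$ by $\chi_1\bu_n$ reduces the second alternative to the first. So $\|e^xv_n\|\lesssim1$, and
\begin{equation}\label{test}
|\ip{U'(v_n)}\varphi|\le o(1)\big(\|\varphi\|_H+\|e^x\varphi\|\big).
\end{equation}
Suppose that $|v_n(s_n)|\ge c>0$. The $v_n$ are equicontinuous, so the bound on $e^xv_n$ keeps $s_n$ bounded above. By \eqref{test}, any weak limit of $v_n(\cdot+s_n)$ is then a nonzero solution of $U'(v)=0$, that is, a translate of $\pm Q$.

We extract bubbles one at a time, passing to subsequences. Assume that we have $m\ge0$ mutually diverging centers $x_{j,n}$, bounded above, with $v_n(\cdot+x_{j,n})\rightharpoonup\iota_jQ$. Put $g_n=v_n-\cQ_n$. If $\|g_n\|_{L^\infty}\not\to0$, choose $s_n$ with $|g_n(s_n)|\ge c$. By locally uniform convergence $|s_n-x_{j,n}|\to\infty$ for each $j$, so the previous paragraph gives one more center. Since $m\|Q\|_H^2\le\liminf\|v_n\|_H^2$, the process stops, and then $\|g_n\|_{L^\infty}\to0$.

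Both $\|g_n\|_H$ and $\|e^xg_n\|$ are bounded. By \eqref{test} and \eqref{int1},
\[
o(1)=\ip{U'(v_n)-U'(\cQ_n)}{g_n}=\|g_n\|_H^2+O\Big(\int\big(|\cQ_n|^{p-1}+|g_n|^{p-1}\big)g_n^2\Big).
\]
The last integral tends to $0$. Hence $d_m(\bu_n)\to0$, and the energy converges by \eqref{int3}.
\end{proof}

\section{Sequential soliton resolution}
In this section $\bu$ is as in Theorem~\ref{main}. It is an approximate solution with $h=-\alpha u_t$, and it is bounded in $H^1\times L^2$ on $[0,T_+)$. By \eqref{diss}, $E(\bu(t))$ has a finite limit and $\int_0^{T_+}\|u_t\|_{L^2}^2dt<\infty$.

\subsection{Extraction of the radiation}

\begin{prop}\label{rad}
If $T=T_+<\infty$, there is $\bu_0^*\in\E$ such that, for every $\nu\in(0,1)$,
\[
\|\bu(t)-\bu_0^*\|_{\E(\nu(T-t))}\to0\qquad\text{as }t\to T.
\]
\end{prop}
\begin{proof}
\textbf{Step 1. Outside the cone.}
Fix $R>0$ and $t_0\ge T-R/2$. Lemma~\ref{speed}, applied to $\bu(\cdot+\sigma)$ and $\bu$, gives
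\[
\sup_{t_0\le t<T-\sigma}\|\bu(t+\sigma)-\bu(t)\|_{\E(R)}\lesssim\|\bu(t_0+\sigma)-\bu(t_0)\|_\E+(T-t_0).
\]
Taking $t_0$ close to $T$ and then $\sigma$ small, we see that $\bu(t)$ converges in every $\E(R)$, $R>0$. The limit $\bu_0^*$ lies in $\E$ by Fatou's lemma. Comparing $\bu$ with $0$ in Lemma~\ref{speed} and letting $t_0\to T$, we get
\begin{equation}\label{back}
\|\bu(T-s)\|_{\E(R+s,R'-s)}\le e^{Cs/R}\big(\|\bu_0^*\|_{\E(R,R')}+Cs\big).
\end{equation}
In particular $\|\bu(T-\tau)\|_{\E(2\tau,R')}\lesssim\|\bu_0^*\|_{\E(0,2R')}+\tau$, which is small when $R'$ is small. It therefore remains to prove that
\begin{equation}\label{selfsim}
\|\bu(T-\tau)\|_{\E(\nu\tau,2\tau)}\to0\qquad\text{as }\tau\to0.
\end{equation}

Put $z(s,r)=|v(T-s,\log r)|$. For $0\le s\le r$ and $0<\gamma<1$, \eqref{back} and \eqref{radial} give $z(s,(1+\gamma)r)\le C_\gamma(\|\bu_0^*\|_{\E(0,5r)}+r)$. The bound on $\|v_x\|$ gives $|z(s,r)-z(s,(1+\gamma)r)|\lesssim\sqrt\gamma$. Consequently $\sup_{s\le r}z(s,r)\to0$ as $r\to0$. Given $\delta>0$, we can thus fix $s_1\in(0,\min(T,\frac12))$ such that
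\begin{equation}\label{cone}
z(s,r)\le\delta\qquad\text{for }0\le s\le r\le2s_1,\quad s\le s_1.
\end{equation}

\textbf{Step 2. A pointwise bound inside the cone.}
Let $\psi(s,r)=e^{-\alpha s/2}r^{1/2}v(T-s,\log r)$. For $r\le1$,
\[
\psi_{ss}-\psi_{rr}=G:=\Big(\frac{\alpha^2}4-\frac{(D-1)(D-3)}{4r^2}+|u|^{p-1}\Big)\psi,\qquad|G|\lesssim r^{-3/2}z .
\]
By d'Alembert's formula, $\psi_\pm=\psi_s\pm\psi_r$ satisfy
\begin{align}
\psi_+(s,r)&=\psi_+(0,r+s)+\int_0^sG(\sigma,r+s-\sigma)\,d\sigma,\label{plus}\\
\psi_-(s,r)&=\psi_-(s_1,r+s_1-s)-\int_s^{s_1}G(\sigma,r+\sigma-s)\,d\sigma.\label{minus}
\end{align}
For $0<\tau<s_1/3$ put
\[
\delta_\tau=\|\psi_+(0,\cdot)\|_{L^2((0,3\tau),dr)}+\|\psi_-(s_1,\cdot)\|_{L^2((s_1-\tau,s_1+\tau),dr)},
\]
so that $\delta_\tau\to0$ as $\tau\to0$. For $0\le\ell\le\tau$ put
\[
m(\ell)=\sup\{z(r+\ell,r):\nu\tau\le r\le s_1-\ell\}.
\]
Join a point $(r+\ell,r)$ in this supremum to the cone $\{s=r\}$ by the segment
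\[
\sigma\mapsto\big(r+\tfrac{\ell+\sigma}2,\ r+\tfrac{\ell-\sigma}2\big),\qquad0\le\sigma\le\ell.
\]
Along it $\frac d{d\sigma}\psi=\frac12\psi_-$, and \eqref{minus} gives $|\psi_-|\le|\psi_-(s_1,s_1-\sigma)|+Cr^{-1/2}m(\sigma)$. Using \eqref{cone} at $\sigma=0$, we obtain
\[
r^{1/2}z(r+\ell,r)\lesssim(r+\tau)^{1/2}\delta+\tau^{1/2}\delta_\tau+r^{-1/2}\int_0^\ell m(\sigma)\,d\sigma .
\]
Since $r\ge\nu\tau$, this says that $m(\ell)\le C_\nu(\delta+\delta_\tau)+\frac C{\nu\tau}\int_0^\ell m$. By Gronwall's lemma,
\begin{equation}\label{mbound}
m(\ell)\le C_\nu(\delta+\delta_\tau)\qquad(0\le\ell\le\tau),
\end{equation}
where $C_\nu$ does not depend on $\delta$, $s_1$ or $\tau$.

\textbf{Step 3. The energy bound.}
Take $s=\tau$ and $\nu\tau\le r\le2\tau$ in \eqref{plus} and \eqref{minus}. Both characteristics stay at radii at least $r$, and each of their points is covered by \eqref{cone} or \eqref{mbound}. So both integrals are at most $C_\nu(\delta+\delta_\tau)r^{-1/2}$. Hence
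\[
\|\bu(T-\tau)\|_{\E(\nu\tau,2\tau)}^2\lesssim\int_{\nu\tau}^{2\tau}\Big(\psi_+^2+\psi_-^2+\frac{\psi^2}{r^2}\Big)(\tau,r)\,dr\le C_\nu(\delta+\delta_\tau)^2 .
\]
Letting $\tau\to0$ and then $\delta\to0$ proves \eqref{selfsim}.
\end{proof}

\subsection{The sequential decomposition}

\begin{proof}[Proof of Theorem~\ref{seq}]
Take $\bu_0^*$ from Proposition~\ref{rad} if $T_+<\infty$, and $\bu_0^*=0$ otherwise. Put $E_*=\lim_{t\to T_+}E(\bu(t))-E(\bu_0^*)$. We shall construct bounded approximate solutions $\bu_n$ on $I_n=[a_n,b_n]\ni t_n$, and radii $\rho_n$, such that:
\begin{enumerate}
\item[(a)] $\|\bu-\bu_0^*-\bu_n\|_\E+|E(\bu_n)-E_*|+|I_n|\|h_n\|_{L^2}\to0$ uniformly on $I_n$;
\item[(b)] at $a_n$ and at $b_n$, $\|u_n\|_{L^2}\lesssim\rho_n$ and $\|\partial_tu_n\|_{L^2}+\|\cD(u_n)\|_{\rho_n}\to0$.
\end{enumerate}
This suffices. Indeed, Proposition~\ref{PS} then shows that $E_*=NE(\bW)$ for an integer $N\ge0$. Since $m=N$ for every subsequence, $d_N(\bu_n)\to0$ at both endpoints.

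\emph{Global case.} Take $\bu_n=\bu$ and $\rho_n=1$. By Lemma~\ref{defect} and \eqref{diss}, the function $\|u_t\|_{L^2}^2+\|\cD(u)\|_{\rho=1}^2$ is integrable on $(0,\infty)$. Choose $\ell_n\to0$ so that its integral over $(t_n-1,\infty)$ is at most $\ell_n^2$. It is then at most $\ell_n$ at some $a_n\in[t_n-\ell_n,t_n]$ and at some $b_n\in[t_n,t_n+\ell_n]$. This gives (a) and (b).

\emph{Blow-up case.} Write $T=T_+$ and $\rho_n=T-t_n$, and take $\bu_n=\chi_{\rho_n}\bu$ on $J_n=[T-3\rho_n,T-\rho_n/3]$. Proposition~\ref{rad} shows that
\begin{equation}\label{ann}
\sup_{J_n}\|\bu\|_{\E(\nu\rho_n,2\rho_n)}\to0\qquad\text{for every }\nu\in(0,1).
\end{equation}
Together with Lemma~\ref{trunc} for $\boldsymbol b=\bu_0^*$, it also gives (a) on all of $J_n$. Hardy's inequality gives $\|u_n\|_{L^2}\lesssim\rho_n$.

Apply Lemma~\ref{virial} to $\bu_n$ with $\phi=\chi_{2\rho_n}(e^x)$, which equals $1$ on the support of $\bu_n$. We get $V_\phi'=\|\partial_tu_n\|_{L^2}^2+o(1)$. Splitting the integral defining $V_\phi$ at $r=\nu\rho_n$ and using \eqref{ann}, we get $|V_\phi|\lesssim(\nu+o(1))\rho_n$ for every $\nu$. Therefore
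\[
\int_{J_n}\|\partial_tu_n\|_{L^2}^2\,dt=o(\rho_n).
\]
Choose one time in $[T-3\rho_n,T-2\rho_n]$ and one in $[T-\rho_n/2,T-\rho_n/3]$ at which $\|\partial_tu_n\|_{L^2}\to0$. Lemma~\ref{defect} between these times yields
\[
\int_{T-2\rho_n}^{T-\rho_n/2}\big(\|\partial_tu_n\|_{L^2}^2+\|\cD(u_n)\|_{\rho_n}^2\big)dt=o(\rho_n).
\]
Hence (b) holds for some $a_n\in[T-2\rho_n,t_n]$ and $b_n\in[t_n,T-\rho_n/2]$.
\end{proof}

\section{From sequential to full soliton resolution}

\subsection{Ejection from the multi-bubbles}
We write $d(t)=d_N(\bu(t))$ and use the parameters of Lemma~\ref{mod}.

\begin{lemma}[Ejection]\label{eject}
Let $N\ge1$. There are $\eta_0\in(0,\eta_1)$ and $c_0>0$, depending only on $D$ and $N$, with the following property. Let $\theta>0$, and let $\bu$ be an approximate solution on a compact interval $J$ on which
\[
\theta\le d\le\eta_0,\qquad|E(\bu)-NE(\bW)|+\lambda_N\|h\|_{L^2}\le c_0\theta^2 .
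\]
Then $\max_J\lambda_N\le2\min_J\lambda_N$ and $|J|\le\theta^{-1}\min_J\lambda_N$.
\end{lemma}
\begin{proof}
We shall choose $L$ large, and then $\eta_0$ small in terms of $L$; in particular $x_{j+1}-x_j\ge4L$. Implicit constants are independent of $L$, and $o(\cdot)$ refers to $d\to0$ with $L$ fixed. Write
\[
U'(v)=U'(\cQ)+\cL_\cQ g-\cN,\qquad\cN=f(\cQ+g)-f(\cQ)-f'(\cQ)g .
\]
Then
\begin{equation}\label{N}
\|\cN\|=o(d),\qquad|\cQ\,\cN|\lesssim|\cQ|^{p-1}g^2+|g|^{p+1}.
\end{equation}
The first bound holds because $f'$ is continuous and $\|g\|_{L^\infty}\lesssim d$. For the second, distinguish the cases $|g|\le|\cQ|/2$ and $|g|>|\cQ|/2$.

\medskip\textbf{Step 1. The unstable directions.}
Let $\beta_j=\ip{e^xw}{Y_j}$, so that $|\xi_j|+|\beta_j|/\lambda_j\lesssim d$. Using \eqref{logeq} and $|x_i'|\lesssim d/\lambda_i$, we find
\[
\lambda_j\xi_j'=\frac{\beta_j}{\lambda_j}+\sum_i\lambda_i'\ip{e^{x-x_j}Y_j}{e^{x-x_i}Q_i'}+O(d^2)=\frac{\beta_j}{\lambda_j}+o(d).
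\]
Here the inner product vanishes for $i=j$. For $i\ne j$ it is $o(1)$, since it pairs distant translates of two fixed $L^2$ functions. Next, by \eqref{int1} and \eqref{N},
\[
\beta_j'=-\ip{U'(v)}{Y_j}+O(d^2+\lambda_j\|q\|)=\kappa^2\xi_j+o(d)+O(\lambda_N\|q\|).
\]
Therefore
\begin{equation}\label{modes}
(\xi_j\beta_j)'\ge\kappa^2\xi_j^2-o(d^2)-C\lambda_N\|q\|,\qquad|\xi_j\beta_j|\lesssim\lambda_Nd^2 .
\end{equation}

\medskip\textbf{Step 2. The attracting pairs.}
Fix $j\in S$ and put
\[
\phi=\chi\Big(\frac{x-x_j(t)}L\Big),\qquad\Gamma=\cQ'_{\le j}-\phi\cQ',\qquad\Phi_j=-\ip{e^xw}{\cQ'_{\le j}+\phi g_x}=V_\phi-\ip{e^xw}\Gamma .
\]
We have $\|e^x(\cQ'_{\le j}+\phi g_x)\|\lesssim\lambda_j(1+e^{2L}d)\lesssim\lambda_j$, and $\lambda_j\lesssim\lambda_Nd^{2/k}$ since $j<N$. Hence
\begin{equation}\label{size}
|\Phi_j|\lesssim\lambda_Nd^{1+2/k}.
\end{equation}
Lemma~\ref{virial} and \eqref{logeq} give
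\begin{equation}\label{Phiprime}
\Phi_j'=\int\Big(\phi+\frac12\phi_x\Big)w^2-\ip{e^xw}{\phi_tv_x+\Gamma_t}+\Psi(g)+O(\lambda_N\|q\|),
\end{equation}
where
\[
\Psi(g)=\int\phi_xP(\cQ+g)+\ip{U'(\cQ+g)}\Gamma .
\]
The first term of \eqref{Phiprime} is at least $-Cd^2/L$. For the second we use
\[
\phi_tv_x+\Gamma_t=\phi_tg_x+\sum_ix_i'(\phi-\mathbf 1_{i\le j})Q_i''.
\]
Here $|e^x\phi_t|\lesssim e^{2L}d$, and $\phi-\mathbf 1_{i\le j}$ vanishes for $|x-x_i|\le L$. So the second term is $O(e^{2L}d^3+e^{-(k-1)L}d^2)$.

We now expand $\Psi$ in $g$. For smooth $g$, an integration by parts gives
\[
\Psi(g)=\ip{U'(\cQ+g)}{\cQ'_{\le j}+\phi g_x}.
\]
By \eqref{int2}, the constant term is $\Psi(0)=\omega\eps_j+o(d^2)$. The linear term is
\[
\ip g{\cL_\cQ\cQ'_{\le j}}+\ip{U'(\cQ)}{\phi g_x},
\]
and this formula extends to $g\in H$ by density. It is $o(d^2)$ by \eqref{int1}, because $\cL_\cQ Q_i'=(f'(Q_i)-f'(\cQ))Q_i'$. From the definition of $\Psi$, what remains after these two terms is $O(d^2/L)-\ip\cN\Gamma$.

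Let $\Omega=[x_j+L,y_j]$. Then $|\Gamma|\lesssim B+A\mathbf 1_\Omega\lesssim B+|\cQ|\mathbf 1_\Omega$, and $|\cQ|^{p-1}\lesssim e^{-2L}$ on $\Omega$. By \eqref{N},
\[
|\ip\cN\Gamma|\lesssim\|B\|\|\cN\|+\big(e^{-2L}+\|g\|_{L^\infty}^{p-1}\big)\|g\|^2\lesssim(e^{-2L}+o(1))d^2 .
\]
Altogether,
\begin{equation}\label{pairs}
\Phi_j'\ge\omega\eps_j-\big(C/L+o(1)\big)d^2-C\lambda_N\|q\|.
\end{equation}

\medskip\textbf{Step 3. Integration.}
Let $\Phi=\sum_{j\in S}\Phi_j+\sum_{j=1}^N\xi_j\beta_j$ and $\gamma=\min(1,2/k)$. Add \eqref{modes} and \eqref{pairs}, and use Lemma~\ref{coer} and \eqref{size}. For $L$ large and $\eta_0,c_0$ small,
\[
\Phi'\gtrsim d^2,\qquad|\Phi|\lesssim\bar\lambda\,d^{1+\gamma},\qquad\text{where }\bar\lambda=\max_J\lambda_N .
\]
Thus $\varphi=\Phi/\bar\lambda$ is strictly increasing, $|\varphi|\lesssim\eta_0^{1+\gamma}$, and $d\lesssim\bar\lambda|\varphi|^{-1/(1+\gamma)}\varphi'$ wherever $\varphi\ne0$. Integrating, we get
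\[
\int_Jd\,dt\lesssim\eta_0^\gamma\bar\lambda .
\]
Since $|\lambda_N'|\lesssim d$, a further decrease of $\eta_0$ gives $\min_J\lambda_N\ge\bar\lambda/2$ and $\theta|J|\le\int_Jd\,dt\le\bar\lambda/2$.
\end{proof}

\subsection{The induction and the contradiction}

\begin{proof}[Proof of Theorem~\ref{noreturn}]
If $N=0$, then $E(\bu)\simeq\|\bu\|_\E^2$ near $\bu=0$, and the assertion follows by continuity in time.

Let $N\ge1$ and assume the theorem for $N-1$. Suppose that it fails for an $N$-admissible sequence, and write $d(t)=d_N(\bu_n(t))$. After passing to a subsequence, there are $\eta\in(0,\eta_0]$ and $t_n^*\in I_n$ with $d(t_n^*)\ge\eta$.

\medskip\textbf{Step 1. Length of excursions.}
We claim that there is $c\in(0,\min(\eta,1))$ with the following property for all large $n$:
\begin{equation}\label{claim}
\begin{gathered}
\text{if $t\in I_n$ and $d(t)=\eta$, then $\cB_n=\{s\in I_n:d(s)\ge c\}$ contains}\\
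\text{an interval of length $c\lambda_N(t)$ with endpoint $t$.}
\end{gathered}
\end{equation}
If not, then along a subsequence there are $a_n'<t_n<b_n'$ in $I_n$ such that
\[
d(t_n)=\eta,\qquad d(a_n')+d(b_n')\to0,\qquad b_n'-a_n'\ll\lambda_N(t_n).
\]
(An endpoint of $I_n$ may serve as $a_n'$ or $b_n'$.) Put $\ell_n=\lambda_N(a_n')$. We may assume that the sign $\iota=\iota_N(a_n')$ is constant. By \eqref{mod2} and Lemma~\ref{speed},
\[
1\lesssim\|\bu_n(t_n)\|_{\E(\lambda_N(t_n))}\lesssim\|\bu_n(a_n')\|_{\E(\lambda_N(t_n)/2)}+o(1)\lesssim(\ell_n/\lambda_N(t_n))^k+o(1).
\]
Hence $b_n'-a_n'\ll\ell_n$. With the convention $\lambda_0=0$, choose $\mu_n$ such that
\[
(b_n'-a_n')+\lambda_{N-1}(a_n')\ll\mu_n\ll\ell_n .
\]
Then $\|\bu_n(a_n')-\iota\bW_{\ell_n}\|_{\E(\mu_n/2)}\to0$. Comparing $\bu_n$ with the stationary solution $\iota\bW_{\ell_n}$ in Lemma~\ref{speed}, we obtain
\begin{equation}\label{frozen}
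\sup_{[a_n',b_n']}\|\bu_n-\iota\bW_{\ell_n}\|_{\E(\mu_n)}\to0 .
\end{equation}
Let $\tilde\bu_n=\chi_{\mu_n}\bu_n$. Since $\|\bW_{\ell_n}\|_{\E(0,4\mu_n)}\to0$, Lemma~\ref{trunc} gives, uniformly on $[a_n',b_n']$,
\begin{gather}
\|\bu_n-\tilde\bu_n-\iota\bW_{\ell_n}\|_\E\to0,\label{split}\\
E(\tilde\bu_n)\to(N-1)E(\bW),\qquad(b_n'-a_n')\|\tilde h_n\|_{L^2}\to0.\notag
\end{gather}
By \eqref{frozen} and \eqref{mod2}, $\lambda_N(b_n')\simeq\ell_n$. The smaller bubbles at time $b_n'$ are then negligible for $r\ge\ell_n$, so \eqref{frozen} forces $\iota_N(b_n')=\iota$ and $\lambda_N(b_n')/\ell_n\to1$. By \eqref{split}, $d_{N-1}(\tilde\bu_n)\to0$ at both $a_n'$ and $b_n'$.

Thus $\tilde\bu_n$ is $(N-1)$-admissible on $[a_n',b_n']$, and the induction hypothesis gives $d_{N-1}(\tilde\bu_n(t_n))\to0$. Since $\tilde\bu_n$ is supported in $r\le2\mu_n$, its bubbles have scales at most $2\mu_n\ll\ell_n$. Now \eqref{split} yields $d(t_n)\to0$, a contradiction. This proves \eqref{claim}.

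\medskip\textbf{Step 2. A covering argument.}
From now on, constants may depend on $c$, but not on $\theta$ or $n$. Fix a small $\theta\in(0,c)$, and take $n$ large in terms of $\theta$. Let $I=[a,b]$ be the closure of the component of $\{d>\theta\}$ that contains $t_n^*$. Then $d(a)=d(b)=\theta$. Put
\[
\cB=\cB_n\cap I,\qquad X=|\cB|>0 .
\]
We show that
\begin{equation}\label{cover}
\lambda_N(a)+\lambda_N(b)\lesssim X,\qquad|I|\lesssim X/\theta .
\end{equation}

Let $t\in I$ with $d(t)<\eta$. Moving from $t$ towards $t_n^*$, let $t'$ be the first time at which $d=\eta$, and let $J$ be the closed interval between $t$ and $t'$. Let $J'$ be the interval given by \eqref{claim} at $t'$. It lies in $\cB$, because $c>\theta$. Hence $\lambda_N(t')\le X/c$.

Since $|\lambda_N'|\lesssim1$ on $J$, we have $\lambda_N\lesssim|I_n|$ there, and so $\lambda_N\|h_n\|_{L^2}\lesssim\zeta_n$. For large $n$, Lemma~\ref{eject} therefore applies on $J$ and gives
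\[
\lambda_N(t)\le2\lambda_N(t'),\qquad|J|\le\lambda_N(t')/\theta .
\]
Taking $t=a$ and $t=b$ proves the first bound in \eqref{cover}.

Moreover, $J\cup J'$ is an interval containing $t$ in which $\cB$ has density at least $c\theta/2$. Points of $I$ with $d\ge\eta$ are interior to $\cB$. So the uncentered maximal function of $\mathbf 1_\cB$ is at least $c\theta/2$ everywhere on $I$. The weak $(1,1)$ inequality gives the second bound in \eqref{cover}.

\medskip\textbf{Step 3. The virial estimate.}
We drop the index $n$ from $\bu_n$. Let $\rho=C_1X/\theta$, where the constant $C_1$ is chosen by \eqref{cover} so that $|I|\le\rho/2$. Then
\[
\lambda_N(a)+\lambda_N(b)\lesssim\theta\rho,\qquad\rho\sup_I\|h\|_{L^2}\lesssim\zeta_n/\theta\le\theta^2 ,
\]
the last inequality holding for large $n$. By \eqref{mod2}, $\|\bu(a)\|_{\E(\rho/2)}\lesssim\theta+\theta^k$. Lemma~\ref{speed} then gives
\begin{equation}\label{ext}
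\sup_I\|\bu\|_{\E(\rho)}\lesssim\theta .
\end{equation}
Apply Lemma~\ref{virial} with the time-independent weight $\phi=\chi_\rho(e^x)$. By \eqref{ext},
\[
V_\phi'=\|u_t\|_{L^2}^2+O(\theta^2)\qquad\text{on }I.
\]
At $t=a$ and $t=b$ we have
\[
|V_\phi|\le\|w\|\big(\|e^x\cQ'\|+2\rho\|g_x\|\big)\lesssim\theta(\lambda_N+\rho\theta)\lesssim\theta^2\rho .
\]
Hence $\int_I\|u_t\|_{L^2}^2dt\lesssim\theta^2\rho$. At the same two times, \eqref{int1} and \eqref{mod1} give $\|\cD(u)\|_\rho+\|u_t\|_{L^2}\lesssim\theta$. So Lemma~\ref{defect} yields
\begin{equation}\label{upper}
\int_I\big(\|u_t\|_{L^2}^2+\|\cD(u)\|_\rho^2\big)dt\lesssim\theta^2\rho\lesssim\theta X .
\end{equation}

On the other hand, by Proposition~\ref{PS} there is $c_1>0$, depending only on $c,M,N,D$, such that for every $\rho>0$ and every $\bu$ with $\|\bu\|_\E\le M$,
\[
\|u_t\|_{L^2}+\|\cD(u)\|_\rho+\|\bu\|_{\E(\rho)}+|E(\bu)-NE(\bW)|\le c_1\quad\Longrightarrow\quad d_N(\bu)<c .
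\]
For $\theta$ small and $n$ large, the last two terms on the left add up to at most $c_1/2$ on $I$, by \eqref{ext}. The integrand in \eqref{upper} is therefore at least $c_1^2/8$ on $\cB$. We conclude that $X\lesssim\theta X$, with a constant independent of $\theta$. This is false for small $\theta$, and the induction is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Theorems~\ref{seq} and \ref{noreturn}, $d_N(\bu(t_n)-\bu_0^*)\to0$ for every sequence $t_n\to T_+$. Thus $d_N(\bu(t)-\bu_0^*)\to0$ as $t\to T_+$.

Suppose that $N\ge1$. On some interval $[T_0,T_+)$, Lemma~\ref{mod} applied to $\bu(t)-\bu_0^*$ provides constant signs and continuous scales such that
\[
\|\bu(t)-\bu_0^*-\bM(\vec\iota,\vec\lambda(t))\|_\E+\sum_{j<N}\frac{\lambda_j(t)}{\lambda_{j+1}(t)}\to0 .
\]
If $T_+=\infty$, then $|v|\gtrsim1$ on $[x_N,x_N+1]$ for large $t$. Hence $\lambda_N(t)\lesssim\|u(t)\|_{L^2}\lesssim1$, and $\lambda_N(t)/t\to0$. If $T_+<\infty$, then \eqref{mod2} and Proposition~\ref{rad} give $\lambda_N(t)/(T_+-t)\to0$.

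If $N=0$ and $T_+=\infty$, there is nothing more to prove. Finally, suppose that $N=0$ and $T_+<\infty$. Then $\bu(t)$ converges in $\E$. Also $u(t)$ converges in $L^2$, because $u_t$ is bounded in $L^2$. So the trajectory is relatively compact in $H^1\times L^2$, and Proposition~\ref{lwp} extends the solution beyond $T_+$. This contradicts maximality, so $N\ge1$ in the blow-up case. \qed

\end{document}
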